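\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\subjclass[2020]{Primary 47A15; Secondary 30H10, 30H20, 47B37.}

\begin{document}
\title[The threshold for the wandering property]{The exact threshold for the wandering property in Dirichlet-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq1$, we prove that all $z^k$-invariant subspaces of the
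Dirichlet-type space $D_\alpha$ have the wandering property if and
only if $\alpha\geq-2$. Below this threshold, no equivalent Hilbert
norm restores the property. The same obstruction is present in every
Hardy-type space with nonincreasing weights that properly contains
$D_{-2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This article is about how the closed subspaces invariant under
multiplication by $z^k$ are generated, in the following scale of
spaces. We write $\hat f(n)$ for the Taylor coefficients at $0$ of a
function $f$ holomorphic in the unit disc $\D$.

\begin{defn}
Let $\omega=\{\omega_n\}_{n\geq0}$ be a positive sequence with
$\omega_{n+1}/\omega_n\to1$. The \emph{Hardy-type space} $H^2_\omega$
consists of the $f\in Hol(\D)$ for which
\[\|f\|_\omega^2=\sum_{n=0}^\infty|\hat f(n)|^2\omega_n<\infty.\]
The choice $\omega_n=(n+1)^\alpha$, $\alpha\in\R$, gives the
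\emph{Dirichlet-type space} $D_\alpha$, with its \emph{usual norm}
$\|\cdot\|_\alpha$.
\end{defn}

Thus $D_{-1}$ is the Bergman space $A^2$, $D_0$ is the Hardy space
$H^2$, and $D_1$ is the Dirichlet space. For $\beta>-1$, the Bergman
space $A^2_\beta$ with weight $(1-|z|^2)^\beta$ is $D_{-\beta-1}$ with
an equivalent norm. Given a multiplier $g$, we write $M_g$ for the
operator $f\mapsto gf$, and $\{U\}_g$ for the closed $M_g$-invariant
subspace generated by a set $U$. The shift is $S=M_z$.

\begin{defn}
A closed $M_g$-invariant subspace $M$ has the \emph{wandering
property} if $M=\{M\ominus gM\}_g$. When all such subspaces have it, we
say that $g$ has the wandering property in the ambient space.
\end{defn}

The function $z$ has this property in $H^2$ by Beurling's theorem, in
$D_\alpha$ for $0\leq\alpha\leq1$ by Richter's \cite{Ric}, and in
$A^2$ by that of Aleman, Richter and Sundberg \cite{ARS}. Shimorin
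\cite{Sh01,Sh03} covered $D_\alpha$ for $|\alpha|\leq1$ and
$A^2_\beta$ for $-1<\beta\leq1$. Other multipliers were studied in
\cite{CDS,GPS}. In the opposite direction, Seco \cite{Seco} showed
that $z^6$ fails to have the wandering property in $D_\alpha$ for
$\alpha$ close to $-16$, and that so does $z^k$ when $k\geq10$ and
$\alpha<-(5k+700/(k-9)^2)$. He also showed that the answer depends on
the choice of equivalent norm. Remark 1.8 and Section 5 of that paper
lead to the following questions.

\begin{prob}\label{prob}
Given $k$, is there a threshold $\alpha_k^*$ such that $z^k$ has the
wandering property in $D_\alpha$ for $\alpha>\alpha_k^*$ and not for
$\alpha<\alpha_k^*$? When the property fails, can it be restored by an
equivalent norm?
\end{prob}

There has been substantial recent progress. Improving on \cite{HZ,HP},
Lin, Xu and Yu \cite{LXY} proved Shimorin's conjecture that $z$ fails
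to have the wandering property in $A^2_\beta$ for every $\beta>1$. Xu
and Yu \cite{XY} then showed that $z^k$ has it in $A^2_\beta$ exactly
when $\beta\leq1$. Their counterexamples persist under compact
perturbations of the inner product that commute with complex
conjugation, and so they cover the usual norm of $D_\alpha$ for
$\alpha<-2$. At the other end of the scale, the range $1<\alpha\leq2$
follows from a theorem on expansive $3$-concave operators in
\cite{Her}.

We give a complete solution of Problem \ref{prob}.

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $k\geq1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\alpha\geq-2$.
\item[(b)] $z^k$ has the wandering property in $D_\alpha$ with the
usual norm.
\item[(c)] $z^k$ has the wandering property in $D_\alpha$ with some
equivalent Hilbert norm.
\end{itemize}
\end{theorem}

The main novelty is the implication (c)$\Rightarrow$(a), in which the
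norm is arbitrary. The implication (a)$\Rightarrow$(b) appears to be
new, even for $k=1$, when $\alpha>2$ and when $-2\leq\alpha<-1$; in
the latter range \cite{Sh03,XY} give the result for the norm of
$A^2_{-\alpha-1}$. The obstruction actually begins immediately beyond
$D_{-2}$:

\begin{theorem}\label{large}
Let $H^2_\omega$ be a Hardy-type space, with $\omega$ nonincreasing,
that contains $D_{-2}$ as a proper subset. For every $k\geq1$ and
every equivalent Hilbert norm on $H^2_\omega$, there is a polynomial
$F$ such that $\{F\}_{z^k}$ does not have the wandering property.
\end{theorem}

This applies whenever $n^2\omega_n\to0$, however slowly. The proof does
not use \cite{LXY} or \cite{XY}, so it also gives another proof of
Shimorin's conjecture. Our arguments extend to finite Blaschke
products, which we always take to be nonconstant.

\begin{corollary}\label{coro}
\begin{itemize}
\item[(i)] A given finite Blaschke product has the wandering property
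for some equivalent Hilbert norm on $D_\alpha$ if and only if
$\alpha\geq-2$.
\item[(ii)] All finite Blaschke products have the wandering property
for the usual norm of $D_\alpha$ if and only if $\alpha\geq0$.
\end{itemize}
\end{corollary}

\begin{rem}
For $|\alpha|\leq1$, the renorming in (i) is due to
Gallardo-Guti\'errez, Partington and Seco \cite{GPS}. A renorming for
$z^k$ was announced in \cite[Remark 1.8]{Seco} for all $\alpha<0$; by
Theorem \ref{main}, none exists if $\alpha<-2$. The counterexample
needed in (ii) is the one given for $A^2_\beta$ in \cite{XY}.
\end{rem}

Section \ref{suff} contains a sufficient condition for the wandering
property to fail, valid for any equivalent norm. In Section
\ref{choice} we meet that condition and prove Theorem \ref{large}.
Section \ref{positive} treats $\alpha\geq-2$ and completes the proofs
of Theorem \ref{main} and Corollary \ref{coro}. Section \ref{rema}
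collects some remarks.

\section{A sufficient condition for failure in an arbitrary norm}\label{suff}

As in \cite{HZ,HP,LXY}, failure will come from an extremal function
with an extraneous zero. The purpose of this Section is to show that,
in looking for such a zero, one may add to the square of the norm an
integral over the unit circle $\T$.

Throughout the Section, $\omega$ is nonincreasing and summable, and $H$
is the Hardy-type space $H^2_\omega$ with an equivalent Hilbert norm
$\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. We put
$e_N=\omega_N^{-1/2}z^N$ and denote normalized arc length on $\T$ by
$m$. The inclusion $H^2\subset H$ is compact, weak convergence in $H$
implies locally uniform convergence in $\D$, and
\begin{equation}\label{high}
\|fe_N\|_\omega\leq\|f\|_0,\qquad
\lim_{N\to\infty}\|fe_N\|_\omega=\|f\|_0\qquad(f\in H^2).
\end{equation}

In the orthonormal basis $\{e_n\}$ of $H^2_\omega$, the operator $S$ is
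a compact perturbation of the unweighted shift. It is a contraction,
and $S-a$ is injective and Fredholm of index $-1$ for $a\in\D$. Let $u$
be a polynomial without zeros on $\T$. It follows that $M_u$ is bounded
below, and that $uH=\{u\}_z$ consists of the functions in $H$ vanishing
at the zeros of $u$ in $\D$, with multiplicities. It also follows that,
if $v_N\to0$ weakly,
\begin{equation}\label{ess}
\min_\T|u|\,\|v_N\|_\omega-o(1)\leq\|uv_N\|_\omega\leq
\max_\T|u|\,\|v_N\|_\omega+o(1).
\end{equation}

\begin{defn}
We say that $H$ satisfies (W) if $uH$ has the wandering property,
relative to $z$, for every polynomial $u$ without zeros on $\T$.
\end{defn}

If $f$ minimizes $\|uf\|$ among the elements of $H$ with a prescribed
nonzero value at $0$, then $uf$ spans $uH\ominus zuH$. Under (W) we
have $u\in\{uf\}_z$, and hence \emph{$f$ has no zeros in $\D$}.

Fix $\lambda\in\D\setminus\{0\}$ and put $p(z)=z-\lambda$. For $u\in H$
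and $\nu\in L^2(\T)$, define the sequences
\[\ell(u)=\big(\langle z^nu,pu\rangle\big)_{n\geq1},\qquad
b(\nu)=\Big(\int_\T\zeta^n\,\overline{p}\,\nu\,dm\Big)_{n\geq1}.\]
The norm of a sequence will always be its $\ell^2$ norm. We have
$\|b(\nu)\|\leq2\|\nu\|_{L^2}$. For bounded $u$, the number
$\|\ell(u)\|$ is the norm of the functional
$q\mapsto\langle qu,pu\rangle$ on $zH^2$. In particular, $\ell$ is
continuous from $H^\infty$ to $\ell^2$. Call a nonzero polynomial $u$
\emph{flat} if $\max_\T|u|\leq2\min_\T|u|$.

If $u$ is flat and $\ell(u)=0$, then $p$ is a minimizer as above, and
(W) fails. The first lemma is a stable form of this observation. Its
proof uses equally spaced zeros close to the boundary, a device also
found in \cite{LXY}.

\begin{lem}\label{stable}
Suppose that $H$ satisfies (W). Let $u$ be a flat polynomial with
$\|\ell(u)\|\leq\eta$, where $\eta>0$. Then there is $f\in H$, without
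zeros in $\D$, such that $\|uf-up\|^2\leq C\eta$. The constant $C$ does
not depend on $u$ or $\eta$.
\end{lem}

\begin{proof}
Let $\kappa=\min_\T|u|$. For $N\geq2$, $n\geq0$, put
\[\Sigma_{N,n}=\sum_{j\geq1}\frac{r_N^{2jN}}{\omega_{n+jN}},\]
where $r_N\in(0,1)$ is chosen so that $\Sigma_{N,0}=\kappa^2/\eta$.
Since $\sum_{i\geq N}r^{2i}/\omega_i\to0$ for each $r<1$, we have
$r_N\to1$. Since $\omega_{i+1}/\omega_i\to1$, we have
$\Sigma_{N,n}\to\kappa^2/\eta$ for each fixed $n$. The subspace
$Z_N=(z^N-r_N^N)H$ is described by the equations
\begin{equation}\label{rows}
\sum_{j\geq0}\hat f(n+jN)\,r_N^{jN}=0,\qquad0\leq n<N.
\end{equation}
Let $f_N$ minimize $\|uf\|$ among the $f\in Z_N$ with $f(0)=-\lambda$.
By (W), applied to the polynomial $(z^N-r_N^N)u$, the function $f_N$
has no zeros in $|z|<r_N$.

One competitor in this problem is $p-v_N$, where
\[v_N=\sum_{n=0}^1\frac{\hat p(n)}{\Sigma_{N,n}}
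\sum_{j\geq1}\frac{r_N^{jN}}{\omega_{n+jN}}\,z^{n+jN}.\]
Here $\|v_N\|_\omega^2\to\eta\|p\|_0^2/\kappa^2$ and $v_N\to0$ weakly.
By \eqref{ess} and flatness,
\begin{equation}\label{upper}
\limsup_N\|uf_N\|^2\leq\|up\|^2+C_1\eta.
\end{equation}
This constant, and $c_1>0$ below, depend only on the equivalence
between $\|\cdot\|$ and $\|\cdot\|_\omega$.

Passing to a subsequence, we may assume that $f_N\to f$ weakly. As
$f(0)=-\lambda\neq0$, Hurwitz's theorem shows that $f$ has no zeros in
$\D$. By \eqref{rows} and the Cauchy--Schwarz inequality,
\[\frac{|\hat f_N(n)|^2}{\Sigma_{N,n}}\leq
\sum_{j\geq1}|\hat f_N(n+jN)|^2\omega_{n+jN},\qquad 0\leq n<N.\]
Sum over finitely many $n$ and let $N\to\infty$. Because the tails of
$f$ tend to $0$ in norm, we obtain
$\eta\|f\|_0^2/\kappa^2\leq\liminf\|f_N-f\|_\omega^2$. Thus $f\in H^2$.
Moreover, $\|uf_N\|^2=\|uf\|^2+\|u(f_N-f)\|^2+o(1)$, so \eqref{ess} and
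\eqref{upper} give
\[\|uf\|^2+c_1\eta\|f\|_0^2\leq\|up\|^2+C_1\eta.\]
Finally $f-p\in zH^2$, whence
$|\langle u(f-p),up\rangle|\leq\eta(\|f\|_0+2)$. Therefore
\begin{align*}
\|uf-up\|^2&=\|uf\|^2-\|up\|^2-2\re\langle u(f-p),up\rangle\\
&\leq\eta\big(C_1+4+2\|f\|_0-c_1\|f\|_0^2\big)
\leq(C_1+4+1/c_1)\,\eta.\qedhere
\end{align*}
\end{proof}

Next we produce flat polynomials with $\ell(u)$ small. Solving moment
equations by adding weakly null vectors is in the spirit of S.~Brown's
method \cite{Bro}, and the selection in the third step is the greedy
argument of Jones \cite{Jon}.

\begin{lem}\label{realize}
Let $y\in H$ satisfy $py\perp z^2pH$, and suppose that
\begin{equation}\label{key}
\ell(y)+b(\nu)=0
\end{equation}
for some continuous $\nu\geq0$ on $\T$. Then, for every $\eta>0$ and
every compact $E\subset\D$, there is a flat polynomial $u$ with
$\|\ell(u)\|<\eta$ and $\max_E|u-y|<\eta$.
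\end{lem}

\begin{proof}
\emph{Step 1: regularization.} For $\delta>0$, let $y_\delta$ minimize
$\|pf\|^2+\delta\|pf\|_0^2$ among the $f\in H^2\cap(y+z^2H)$. For these
$f$ we have $\|pf\|^2=\|py\|^2+\|p(f-y)\|^2$, and they approximate $y$
in $H$. Hence $y_\delta\to y$ in $H$ and $\delta\|y_\delta\|_0^2\to0$
as $\delta\to0$. Minimality also gives
\begin{equation}\label{euler}
\langle z^2pq,py_\delta\rangle+\delta\langle z^2pq,py_\delta\rangle_0=0
\qquad(q\in H^2).
\end{equation}

Taking $q=z^{n-2}$, we see that the sequence
$\langle z^n,py_\delta\rangle+\delta\langle z^n,py_\delta\rangle_0$,
$n\geq2$, is geometric with ratio $\lambda$. On the other hand,
\[\sum_n|\langle z^n,py_\delta\rangle|\leq
\Big(\sum_n\omega_n\Big)^{1/2}
\Big(\sum_n|\langle e_n,py_\delta\rangle|^2\Big)^{1/2}<\infty.\]
So $py_\delta$ has summable Taylor coefficients, and $y_\delta$ is
continuous on $\overline\D$.

Taking $q=z^{n-2}y_\delta$ in \eqref{euler}, we see that the sequence
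$\ell(y_\delta)+b(\delta|y_\delta|^2)$ is also geometric with ratio
$\lambda$ from its second term on. It converges to $\ell(y)$
coordinatewise, and hence in $\ell^2$. By \eqref{key},
\begin{equation}\label{approx}
\big\|\ell(y_\delta)+b(\nu+\delta|y_\delta|^2)\big\|\to0
\qquad(\delta\to0).
\end{equation}

\emph{Step 2: high frequencies.} Let $\operatorname{LIM}$ be a Banach
limit. The form
$(f,g)\mapsto\operatorname{LIM}_N\langle fe_N,ge_N\rangle$ is an
equivalent inner product on $H^2$, by \eqref{high}. The shift is an
isometry for it, because $ze_N=(\omega_{N+1}/\omega_N)^{1/2}e_{N+1}$.
It is therefore given by a Toeplitz operator:
\[\operatorname{LIM}_N\langle fe_N,ge_N\rangle=\int_\T f\bar g\,w\,dm,\]
where $w>0$ and $w,1/w\in L^\infty(\T)$.

Let $g$ and $v$ be polynomials. By \eqref{high},
$\|\ell(ge_N)\|\leq C\|g\|_\infty^2$. The Banach limits of the
coordinates of $\ell(ge_N)$ are the coordinates of $b(|g|^2w)$.
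Consequently,
\begin{equation}\label{liminf}
\liminf_N\re\big\langle\ell(ge_N)-b(|g|^2w),\xi\big\rangle_{\ell^2}\leq0
\qquad(\xi\in\ell^2).
\end{equation}
We also have
\begin{equation}\label{add}
\|\ell(v+ge_N)-\ell(v)-\ell(ge_N)\|\to0\qquad(N\to\infty).
\end{equation}
Indeed, both $\langle qv,pge_N\rangle$ and $\langle qge_N,pv\rangle$
tend to $0$ uniformly for $q$ in the unit ball of $H^2$. For the first,
$qv$ stays in a compact subset of $H$, while $pge_N\to0$ weakly. For
the second, $qge_N$ is bounded and belongs to $z^NH$, and these
subspaces decrease to $\{0\}$.

\emph{Step 3: selection.} By the theorems of Fej\'er and
Fej\'er--Riesz, the functions $|g|^2w$, with $g$ a polynomial, are
dense among the nonnegative functions of $L^2(\T)$. Take $\delta$ small
in \eqref{approx} and approximate $y_\delta$ uniformly. We obtain
polynomials $u_0$ and $g$ such that
\[\|\ell(u_0)+b(|g|^2w)\|<\eta/3,\qquad\max_E|u_0-y|<\eta/3.\]
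Given an integer $L$, define for $j=1,\dots,L$
\[u_j=u_{j-1}+L^{-1/2}ge_{N_j},\qquad
\xi_j=\ell(u_j)-\ell(u_0)-\frac jL\,b(|g|^2w),\]
and put $\xi_0=0$. By \eqref{add}, as $N_j\to\infty$,
\[\xi_j=\xi_{j-1}+L^{-1}\big(\ell(ge_{N_j})-b(|g|^2w)\big)+o(1).\]
By \eqref{liminf}, there are arbitrarily large $N_j$ for which
$\|\xi_j\|^2\leq\|\xi_{j-1}\|^2+C_g/L^2$, with $C_g$ independent of $j$
and $L$. These choices give $\|\xi_L\|^2\leq C_g/L$. Taking $L$ large
and then each $N_j$ large, we get $\|\ell(u_L)\|<2\eta/3$ and
$\max_E|u_L-y|<2\eta/3$.

Finally, let $u=u_L+\tau e_N$, with $\tau>0$ small and then $N$ large.
The two required estimates follow from \eqref{add} and from $e_N\to0$
on $E$. The polynomial $u$ is flat, since
$|\tau e_N|=\tau\omega_N^{-1/2}\to\infty$ on $\T$.
\end{proof}

\begin{lem}\label{criterion}
If some $y\neq0$ satisfies the hypotheses of Lemma \ref{realize}, then
$H$ does not satisfy (W).
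\end{lem}

\begin{proof}
Otherwise Lemmas \ref{realize} and \ref{stable} give polynomials $u_j$
and zero-free functions $f_j$ with $u_j\to y$ and
$u_jf_j\to(z-\lambda)y$ locally uniformly. Since $u_j$ and $u_jf_j$
have the same zeros, Hurwitz's theorem forces $y$ and $(z-\lambda)y$ to
vanish to the same order at $\lambda$, which is absurd.
\end{proof}

\section{A choice of functions meeting the condition}\label{choice}

We now prove Theorem \ref{large}. By the closed graph theorem, its
hypothesis means that
\begin{equation}\label{decay}
\omega_n=O(n^{-2}),\qquad\liminf_n n^2\omega_n=0.
\end{equation}
The functions of $z^k$ form a closed subspace, on which $M_{z^k}$ acts
as the shift of the Hardy-type space with weights $\{\omega_{kn}\}$.
These weights are nonincreasing and satisfy \eqref{decay}. So we may
take $k=1$. We keep the notation of Section \ref{suff}, assume that $H$
satisfies (W), and look for a contradiction.

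\subsection{A family of candidates}

Let $K_\lambda$ be the reproducing kernel of $H$ at $\lambda$. Put
$G_0=K_0$, and define $G_1\in zH$ by $\langle zf,G_1\rangle=f(0)$ for
$f\in H$. These two functions span $H\ominus zH$ and $zH\ominus z^2H$.
By (W), neither $G_0$ nor $G_1/z$ has zeros in $\D$. Their values at
$0$ are $\gamma:=\|G_0\|^2$ and $\|G_1\|^2$.

For $\lambda\in\D\setminus\{0\}$ and $t\in\C$, set
\begin{gather*}
F_t=G_0+\bar tG_1,\qquad\sigma=\frac{F_t(\lambda)}{K_\lambda(\lambda)},
\qquad G=F_t-\sigma K_\lambda,\\
c=tG(0),\qquad d=\bar\sigma G'(\lambda),\qquad
a=\bar c\lambda+\frac c\lambda+\lambda d.
\end{gather*}

\begin{lem}\label{forbidden}
For all such $\lambda$ and $t$, we have $a\notin[2|c|,\infty)$.
\end{lem}

\begin{proof}
Since $G(\lambda)=0$, we can write $G=py$ with $y\in H$. By
construction,
\[\langle zf,G\rangle=tf(0)-\bar\sigma\lambda f(\lambda)\qquad(f\in H).\]
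This shows that $G\perp z^2pH$. It also shows that $G\neq0$, since
otherwise $t=\sigma=0$ and $G=G_0$. Taking $f=z^{n-1}y$, and writing
$\delta_{n1}$ for the Kronecker symbol, we get
\[\ell(y)_n=-\frac c\lambda\,\delta_{n1}-d\lambda^n.\]
Suppose that $a\in[2|c|,\infty)$. Then
$\nu(\zeta)=(a-\bar c\zeta-c\bar\zeta)/|\zeta-\lambda|^2$ is continuous
and nonnegative on $\T$. The integral
$\int_\T\zeta^n(\zeta-\lambda)^{-1}dm$ equals $\lambda^{n-1}$ for
$n\geq1$ and vanishes for $n=0$. Hence
\[b(\nu)_n=\lambda^{n-1}\Big(a-\bar c\lambda-\frac c\lambda\Big)
+\frac c\lambda\,\delta_{n1}=-\ell(y)_n,\]
contrary to Lemma \ref{criterion}.
\end{proof}

We use this twice. The first application supplies the control on $G_0$
and $G_1$ that an arbitrary norm does not give in advance.

\begin{lem}\label{majorant}
There is a zero-free $\Psi\in Hol(\D)$ with $|G_0|+|G_1|\leq|\Psi|$.
\end{lem}

\begin{proof}
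The function $\phi=G_1/(zG_0)$ is holomorphic and zero-free, and
$\phi(0)>0$. Suppose that $\phi(\lambda)<0$ for some $\lambda$, and
choose $\bar t=-1/(\lambda\phi(\lambda))$. Then $\sigma=d=0$, and
$c=t\gamma$ is a positive multiple of $\lambda$. This gives
$a=|c|(|\lambda|+1/|\lambda|)\geq2|c|$, against Lemma \ref{forbidden}.
So $\phi$ omits $(-\infty,0]$ and has a square root with positive real
part. Since $|1+\sqrt\phi|^2\geq1+|\phi|$, we may take
$\Psi=G_0(1+\sqrt\phi)^2$.
\end{proof}

\subsection{Choice of $\lambda$}

Put $\Theta(z)=|\Psi(z)|^2/K_z(z)$ and $\eta=\gamma/96$. Let $n\geq2$
and $\varepsilon=1/n$. By the minimum principle, there is $z_0$ with
$|z_0|=1-\varepsilon$ and $|\Psi(z_0)|\leq|\Psi(0)|$. The equivalence
of the norms and the monotonicity of $\omega$ give
\[K_{z_0}(z_0)\geq c_2\sum_{j=n}^{2n-1}\frac{|z_0|^{2j}}{\omega_j}
\geq\frac{c_3\,n}{\omega_n},\]
with $c_2,c_3>0$ independent of $n$. Thus
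$\Theta(z_0)\leq Cn^2\omega_n\,\varepsilon^3$. By \eqref{decay}, we can
fix $n$ so that $\Theta(z_0)\leq\eta\varepsilon^3$.

Consider $\Theta(z)+8\eta\varepsilon|z-z_0|^2$ on the disc
$|z-z_0|\leq\varepsilon/2$. It is at most $\eta\varepsilon^3$ at the
center and at least $2\eta\varepsilon^3$ on the boundary, so it attains
its minimum at an interior point $\lambda$. With $r=|\lambda|$ and
$\partial=\partial/\partial z$, we have $r>0$ and
\begin{equation}\label{good}
1-r\geq\varepsilon/2,\qquad\Theta(\lambda)\leq\eta\varepsilon^3,\qquad
|\partial\Theta(\lambda)|\leq4\eta\varepsilon^2.
\end{equation}

\subsection{Choice of $t$}

Let $|t|=1$. The function $h_t=F_t/\Psi$ is bounded by $1$, so
$|h_t'(\lambda)|\leq1/(1-r)$. Observe that
\[d=\bar\sigma\big(F_t'(\lambda)-\sigma K_\lambda'(\lambda)\big)
=\partial\Big(\frac{|F_t(z)|^2}{K_z(z)}\Big)\Big|_{z=\lambda}
=\partial\big(\Theta|h_t|^2\big)(\lambda).\]
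By \eqref{good}, $|d|\leq6\eta\varepsilon^2\leq\gamma(1-r)^2/4$.
Moreover,
\[|c-t\gamma|=|\sigma|\,|G_0(\lambda)|\leq\Theta(\lambda)<\gamma/2.\]
Hence $|c|\geq\gamma/2$, and $c$ winds once around $0$ as $t$ describes
$\T$. Writing $c=|c|e^{i\psi}\lambda/r$, we obtain
\[\frac a{|c|}=\Big(r+\frac1r\Big)\cos\psi
+i\Big(\frac1r-r\Big)\sin\psi+R,\qquad|R|\leq\frac{(1-r)^2}2.\]

There is a path of values of $t$ along which $\psi$ goes from $-\pi/2$
to $\pi/2$ without leaving $[-\pi/2,\pi/2]$. Since $1/r-r\geq2(1-r)$,
the imaginary part of $a$ changes sign along it. Choose $t$ on this
path so that $a$ is real. Then $|\sin\psi|\leq(1-r)/4$, so
$\cos\psi\geq1-(1-r)^2/16$, and
\[\frac a{|c|}\geq\big(2+(1-r)^2\big)\Big(1-\frac{(1-r)^2}{16}\Big)
-\frac{(1-r)^2}2>2.\]
This contradicts Lemma \ref{forbidden}, and Theorem \ref{large} is
proved.

\section{The wandering property for $\alpha\geq-2$}\label{positive}

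\subsection{General method}

Let $T$ be an operator on a Hilbert space which is bounded and bounded
below, and let $M$ be a closed invariant subspace. Let $Y$ be the
closed invariant subspace generated by $W=M\ominus TM$, and put
$X=M\ominus Y$. The wandering property says that $X=\{0\}$. Denote by
$P$ the orthogonal projection of $M$ onto $X$, and let $A=PT|_X$. Since
$Y$ is invariant, $PT=AP$ on $M$.

\begin{lem}\label{compress}
Every $x\in X$ is of the form $Ty$ with $y\in M$. The operator $A$ is
invertible, and $A^{-1}x=Py$.
\end{lem}

\begin{proof}
The first claim holds because $X\perp W$. Then $APy=PTy=x$, so $A$ is
onto. If $Ax=0$, then $Tx\in Y=W\oplus TY$. As $Tx\perp W$, this gives
$x\in Y$, and so $x=0$.
\end{proof}

\subsection{The range $-2\leq\alpha<0$}\label{middle}

Like Shimorin \cite{Sh01,Sh03}, we rely on an operator inequality that
is inherited by invariant subspaces, although the inequality is a
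different one. For a contraction $T$, write
$[f,g]_T=\langle f,g\rangle-\langle Tf,Tg\rangle$.

\begin{lem}\label{hardy}
Let $-2\leq\alpha<0$ and $T=M_{z^k}$ on $D_\alpha$. For all
$v\in D_\alpha$ and $|\xi|\leq1$,
\begin{equation}\label{ineq}
\big|[T(I+\xi T)v,(I+\xi T)v]_T\big|\leq4[Tv,Tv]_T.
\end{equation}
\end{lem}

\begin{proof}
Splitting the degrees modulo $k$ exhibits $T$ as an orthogonal sum of
shifts on spaces with weights $\omega_n=(n+s)^\alpha$, $s>0$, up to a
constant factor. It is enough to treat one of these, with $v$ a
polynomial. Let $\mu_n=\omega_n-\omega_{n+1}$, and let $v_n$ be the
modulus of the $n$-th coefficient of $zv$, so that $v_0=0$. By the
triangle inequality, it suffices to prove
\begin{equation}\label{discrete}
\sum_n\mu_n(v_{n-1}+v_n)(v_n+v_{n+1})\leq4\sum_n\mu_nv_n^2,
\end{equation}
with sums over $n\geq1$. This is linear in $\omega$, and for
$-2<\alpha<0$ we have
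$(n+s)^\alpha=c_\alpha\int_0^\infty(n+s+x)^{-2}x^{1+\alpha}dx$ with
$c_\alpha>0$. So we may assume that $\alpha=-2$.

Rewrite \eqref{discrete} as
\[2\sum_{n\geq1}\mu_n(v_{n-1}v_n+v_nv_{n+1}+v_{n-1}v_{n+1})
\leq6\sum_{n\geq1}\mu_nv_n^2.\]
Let $p_n=(n+s)(n+s+1)$, which is positive for $n\geq0$, and apply
$2v_iv_j\leq(p_j/p_i)v_i^2+(p_i/p_j)v_j^2$ to each product on the left.
The resulting coefficient of $v_n^2/p_n$ is
\[\mu_n(p_{n-1}+p_{n+1})+\mu_{n+1}(p_{n+1}+p_{n+2})
+\mu_{n-1}(p_{n-1}+p_{n-2}),\]
where the last term is absent if $n=1$. With $x=n+s>1$, these three
terms are, respectively,
\[\mu_n(2p_n+2),\qquad\frac{4x+6}{(x+1)^2},\qquad\frac{4x-2}{x^2}.\]
The last two are positive, and their sum is
\[\Big(\frac1{x^2}-\frac1{(x+1)^2}\Big)(4x^2+4x-2)=\mu_n(4p_n-2).\]
So the coefficient is at most $6\mu_np_n$, as required.
\end{proof}

On the whole of $\Z$, the same inequality is rigid.

\begin{lem}\label{rigid}
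Let $\mu_n\geq0$ for $n\in\Z$. If \eqref{discrete}, with sums over
$\Z$, holds for all finitely supported real sequences $\{v_n\}$, then
$\mu$ is constant.
\end{lem}

\begin{proof}
Sequences supported on $\{n,n+1\}$ give
$(\mu_n+\mu_{n+1})^2\leq36\mu_n\mu_{n+1}$. Thus either $\mu=0$, or all
$\mu_n$ are positive and $d_n=\frac12\log(\mu_{n+1}/\mu_n)$ is bounded.
In the second case, the substitution $v_n=\psi_n/\sqrt{\mu_n}$ yields
\[\sum_n\big(2\cosh(d_n)\psi_n\psi_{n+1}
+e^{d_{n-1}-d_n}\psi_{n-1}\psi_{n+1}\big)\leq3\sum_n\psi_n^2,\]
which extends by continuity to real $\psi\in\ell^2(\Z)$. Take
$\psi_n=e^{-\varepsilon|n|}$, and use $2\cosh x\geq2+x^2$ and
$e^x\geq1+x$. After shifting an index, we get
\[\sum_n(d_n^2+d_n\theta_n)\psi_n\psi_{n+1}\leq
\sum_n(\psi_{n+1}-\psi_n)^2+\frac12\sum_n(\psi_{n+1}-\psi_{n-1})^2,\]
where $\theta_n=\psi_{n+2}/\psi_{n+1}-\psi_{n-1}/\psi_n$. As
$\varepsilon\to0$, the right-hand side is $O(\varepsilon)$, while
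$|\theta_n|\leq2\sinh\varepsilon$ and
$\sum\psi_n\psi_{n+1}=O(1/\varepsilon)$. Since
$d_n^2+d_n\theta_n\geq(d_n^2-\theta_n^2)/2$, it follows that
$\sum d_n^2\psi_n\psi_{n+1}=O(\varepsilon)$. Hence every $d_n$
vanishes.
\end{proof}

Now let $M$ be invariant under $T=M_{z^k}$ in $D_\alpha$, with
$-2\leq\alpha<0$. We first show that the contraction $A$ inherits
\eqref{ineq}. Let $v\in X$, $|\xi|<1$, $y=(I+\xi A)v$ and $x=Ay$. By
Lemma \ref{compress}, $x=T\tilde y$ with $\tilde y\in M$ and
$P\tilde y=y$. The vector $\tilde v=(I+\xi T)^{-1}\tilde y$ lies in
$M$, and $P\tilde v=v$. Since $x\in X$,
\[[T\tilde y,\tilde y]_T=\langle x,\tilde y\rangle-\langle Tx,x\rangle
=\langle x,y\rangle-\langle Ax,x\rangle=[Ay,y]_A.\]
Since $x=(I+\xi T)T\tilde v=(I+\xi A)Av$, we also have
\begin{align*}
[T\tilde v,T\tilde v]_T&\leq\|T\tilde v\|^2-|\xi|^2\|T^2\tilde v\|^2
=\re\langle(I-\xi T)T\tilde v,x\rangle\\
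&=\re\langle(I-\xi A)Av,x\rangle=\|Av\|^2-|\xi|^2\|A^2v\|^2.
\end{align*}
Apply \eqref{ineq} to $\tilde v$ and let $\xi$ tend to a point of $\T$.
This gives
\[\re[\xi A(I+\xi A)v,(I+\xi A)v]_A\leq4[Av,Av]_A
\qquad(v\in X,\ \xi\in\T).\]

Next fix any $x\in X$ and a finitely supported real sequence
$\{v_n\}_{n\in\Z}$. As $A$ is invertible, we may substitute
$v=\sum_nv_n(\xi A)^{n-1}x$. Integrating over $\xi\in\T$, we obtain
\eqref{discrete} on $\Z$, with $\mu_n=\|A^nx\|^2-\|A^{n+1}x\|^2$. By
Lemma \ref{rigid}, $\mu$ is constant. But $A^nx=PT^nx\to0$ as
$n\to+\infty$, because $\alpha<0$. Hence $\sum_{n\geq0}\mu_n=\|x\|^2$,
which forces $\mu=0$ and $x=0$. So $M$ has the wandering property.

\subsection{The range $0\leq\alpha\leq1$}\label{concave}

From here on $T=M_B$, where $B$ is a finite Blaschke product of degree
$k$. Richter's theorem \cite[Theorem 1]{Ric} states that $M$ has the
wandering property if $\bigcap_nT^nM=\{0\}$ and
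$\|T^2f\|^2-2\|Tf\|^2+\|f\|^2\leq0$ on $M$. The first condition holds
because $B$ has a zero in $\D$. For $0<\alpha<1$, the formula
$(n+1)^\alpha=c_\alpha\int_0^\infty(1-e^{-(n+1)s})s^{-1-\alpha}ds$,
with $c_\alpha>0$, shows that
$\|B^2f\|_\alpha^2-2\|Bf\|_\alpha^2+\|f\|_\alpha^2$ equals
\[-c_\alpha\int_0^\infty\frac{e^{-s}}{s^{1+\alpha}}\int_\T
\big((1-|B|^2)^2|f|^2\big)(e^{-s/2}\zeta)\,dm(\zeta)\,ds\leq0.\]
The case $\alpha=1$ follows by letting $\alpha\uparrow1$, and for
$\alpha=0$ the operator is an isometry. So $B$ has the wandering
property in this range.

\subsection{The range $\alpha>1$}\label{algebra}

We need two facts about $M_B$. For $|\alpha|\leq1$, the first one is in
\cite{CGP,GPS}.

\begin{lem}\label{similar}
For every $\alpha\in\R$, the operator $M_B$ on $D_\alpha$ is similar to
multiplication by $z$ on the direct sum $D_\alpha^k$. If $\alpha>0$,
then $\|Bf\|_\alpha>\|f\|_\alpha$ for all $f\neq0$.
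\end{lem}

\begin{proof}
Let $h_1,\dots,h_k$ be an orthonormal basis of $H^2\ominus BH^2$. These
functions are holomorphic across $\T$. The map
$(f_1,\dots,f_k)\mapsto f=\sum_jh_j\,(f_j\circ B)$ is unitary from
$(H^2)^k$ onto $H^2$ and intertwines the two operators. Its inverse is
its adjoint, namely
\[f_j(\zeta)=\sum_{B(\xi)=\zeta}
\frac{f(\xi)\overline{h_j(\xi)}}{|B'(\xi)|},\qquad\zeta\in\T.\]
Both maps are built from multiplications by smooth functions and
compositions with local diffeomorphisms of $\T$. They are therefore
bounded in the Sobolev norm of any real order $\alpha/2$, which on
holomorphic functions is equivalent to $\|\cdot\|_\alpha$.

For the second claim, take adjoints in $H^2$. We have
\[\|f\|_\alpha^2=\|f\|_0^2+\sum_{n\geq1}\big((n+1)^\alpha-n^\alpha\big)
\|S^{*n}f\|_0^2.\]
Since $S^{*n}f=M_B^*S^{*n}(Bf)$, no term decreases when $f$ is replaced
by $Bf$. If $\hat f(n-1)$ is the first nonzero coefficient of $f$, then
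$\|S^{*n}f\|_0^2$ increases by $(1-|B(0)|^2)|\hat f(n-1)|^2>0$.
\end{proof}

Let $\alpha>1$, and suppose that $X\neq\{0\}$ for some invariant
subspace $M$. By Lemma \ref{similar}, we may regard $T$ as
multiplication by $z$ on $D_\alpha^k$, with an equivalent Hilbert norm
such that $\|Tf\|>\|f\|$ for $f\neq0$. By Lemma \ref{compress}, the
operator $V=A^{-1}$ satisfies
\begin{equation}\label{growth}
\|Vx\|<\|x\|\quad(x\neq0),\qquad
\|V^{-n}\|\leq\|T^n\|=O(n^{\alpha/2}).
\end{equation}
In particular, the spectra of $V$ and $A$ lie in $\T$. Recall that a
closed set $E\subset\T$ is a \emph{Carleson set} if
$\log\operatorname{dist}(\cdot,E)\in L^1(\T)$.

\begin{lem}\label{carleson}
The spectrum of $V$ is a Carleson set.
\end{lem}

\begin{proof}
Choose a maximal family $w_1,\dots,w_s\in W$ that is linearly
independent over the field of meromorphic functions. As $M\neq\{0\}$,
we have $1\leq s\leq k$. Let $f\in M$. For every $n$,
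\[M=W+zW+\dots+z^{n-1}W+z^nM.\]
So all minors of order $s+1$ of the matrix $(w_1,\dots,w_s,f)$ vanish
to infinite order at $0$, and hence identically. Fix a nonzero minor
$\varphi$ of order $s$ of $(w_1,\dots,w_s)$. By Cramer's rule,
$\varphi f=\sum_i\varphi_iw_i$, where the $\varphi_i$ are minors as
well, up to sign. Now $D_\alpha$ is a Banach algebra in which the
polynomials are dense. Thus $\varphi,\varphi_i\in D_\alpha$, and
$\varphi M\subset Y$.

Let $q_n$ be polynomials converging to $\varphi$ in $D_\alpha$. Then
$q_n(A)=PM_{q_n-\varphi}|_X\to0$ in norm. By the spectral mapping
theorem, $\varphi$ vanishes on the spectrum of $A$. Since $\varphi$ is
H\"older continuous on $\overline\D$ and $\log|\varphi|\in L^1(\T)$,
this spectrum is a Carleson set. The spectrum of $V$ is its complex
conjugate.
\end{proof}

We finish with an argument of the kind used by Kellay \cite{Kel} for
contractions whose spectrum is a Carleson set. Let $E$ be the spectrum
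of $V$. By \eqref{growth}, the formula
$\psi(V)=\sum_{n\in\Z}\hat\psi(n)V^n$, where $\hat\psi(n)$ are the
Fourier coefficients of $\psi\in C^\infty(\T)$, defines an
operator-valued distribution. For $0<r<1$,
\[\sum_{n\in\Z}\hat\psi(n)r^{|n|}V^n=\int_\T\psi(\zeta)
\big((I-r\bar\zeta V)^{-1}-(I-r^{-1}\bar\zeta V)^{-1}\big)\,dm(\zeta).\]
Letting $r\to1$ shows that this distribution is supported in $E$. Hence
$\psi(V)=0$ whenever $\psi$ and all its derivatives vanish on $E$
\cite[Theorem 2.3.3]{Hor}.

By a theorem of Taylor and Williams \cite{TW}, for every Carleson set
there is an outer function $\psi$, smooth on $\overline\D$, that
vanishes on it together with all its derivatives. By Lemma
\ref{carleson}, then, $\psi(V)=0$ for a bounded outer function $\psi$.
However, $V$ is a completely nonunitary contraction by \eqref{growth},
and a bounded outer function of such an operator is injective
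\cite[Proposition III.3.1]{NF}. This contradicts $X\neq\{0\}$. So $B$
has the wandering property for all $\alpha>1$.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{coro}}

Subsections \ref{middle}--\ref{algebra} prove (a)$\Rightarrow$(b). The
implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is
a special case of Theorem \ref{large}.

By Lemma \ref{similar}, $M_B$ is similar to $M_{z^k}$ on $D_\alpha$
when $B$ has degree $k$. Condition (c) is invariant under similarity,
and part (i) of the Corollary follows.

Subsections \ref{concave} and \ref{algebra} prove the sufficiency in
(ii). For the necessity we follow \cite{XY}. Let $\alpha<0$, let $M$ be
the subspace of functions of $z^k$, and let $B=(2z^k-1)/(2-z^k)$. Then
$M\ominus BM$ is spanned by $\Phi(z^k/2)$, where
$\Phi(x)=\sum_n(kn+1)^{-\alpha}x^n$. At $x_k=-2(k+1)^\alpha$ we have
\[|\Phi(x_k)+1|\leq2\sum_{n\geq2}n^{-\alpha}|x_k|^{n-1}\to0
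\qquad(k\to\infty).\]
Since $\Phi(0)=1$, for large $k$ the function $\Phi$ has a zero in
$(-1/2,0)$. The elements of $\{M\ominus BM\}_B$ then have a common zero
in $\D$, whereas $1\in M$. \qed

\section{Further remarks}\label{rema}

\begin{itemize}
\item[(1)] In Theorem \ref{main}(c), ``some'' cannot be replaced by
``every'', for any $\alpha$ or $k$. For $k\geq6$ this is
\cite[Corollary 1.6]{Seco}, and in general it suffices to change one
weight. On the functions of $z^k$, use the weights
$\omega_n=(kn+1)^\alpha$ for $n\neq2$ and $\omega_2=\varepsilon$, and
let $\Phi(x)=\sum_nx^n/\omega_n$. In the variable $x=z^k$, the
wandering subspace of $\{f:f(1/2)=0\}$ is spanned by
$\varepsilon(\Phi(1/4)-\Phi(x/2))$. This tends to $1/16-x^2/4$ as
$\varepsilon\to0$, and so it has an extraneous zero near $-1/2$ for
small $\varepsilon$.

\item[(2)] The proof of Theorem \ref{large} uses only that the weights
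of the Hardy-type space are nonincreasing and summable, with
$\liminf n^2\omega_n=0$. This is a precise form of the expectation, in
\cite[Section 5]{Seco}, that sufficiently frequent fast decay destroys
the wandering property. The proof gives no bound for the degree of the
polynomial $F$.

\item[(3)] For $-2\leq\alpha<0$ and the usual norm, some finite
Blaschke products have the wandering property and others do not. We
have not determined which ones do.
\end{itemize}

\end{document}
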